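\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Alg}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\yh}{\hat y}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Newton}{Newton}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}

\title[Prime modules and positive tropical Grassmannians]{Prime modules of quantum affine algebras\\ from positive tropical Grassmannians}
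\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Early and J.-R.~Li conjectured that the prime modules in the Hernandez--Leclerc categories of type~$A$ are exactly the modules attached to the facets of a recursively defined sequence of Newton polytopes.
We prove that every facet of the first of these polytopes, that is, every ray of the positive tropical Grassmannian $\Trop^+\Gr(k,n)$, gives a prime module for all~$k$ and~$n$.
For Grassmannians of finite mutation type, including $\Gr(3,9)$ and $\Gr(4,8)$, we prove this for the whole sequence.
We then show that the converse, and thus the conjectured classification, is false whenever $4\le k\le n-4$.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

A nontrivial finite-dimensional simple module over a quantum affine algebra is prime if it is not a tensor product of two nontrivial modules.
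The problem of classifying prime modules goes back to V.~Chari and A.~Pressley~\cite{CP97}.
It was linked to cluster algebras by D.~Hernandez and B.~Leclerc~\cite{HL10,HL16}.
Cluster variables are now known to be classes of prime modules~\cite{Qin17,KKKO18}, but not all prime modules arise in this way.
N.~Early and J.-R.~Li~\cite{EL23} proposed a polyhedral classification in type~$A$.
It builds on the dictionary between modules and tableaux in~\cite{CDFL20} and on the positive tropical Grassmannian of D.~Speyer and L.~Williams~\cite{SW05}.

\medskip

We prove three results on this conjecture.
Theorem~\ref{thm:cluster} shows that the tensor factors of a simple module are confined to one cone of the normal fan of any product of cluster variables.
In particular, all rays of the positive tropical Grassmannian give prime modules.
Theorem~\ref{thm:tame} extends this to products of arbitrary simple modules in finite mutation type, and proves one direction of the conjecture there.
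Theorem~\ref{thm:counter} disproves the other direction.

\medskip

To state the results, fix $2\le k\le n-2$ and set $m=n-k$ and $V=[k-1]\times[m]$.
The simple objects $L(c)$ of the Hernandez--Leclerc category $\Cat$ of $U_q(\widehat{\mathfrak{sl}}_k)$-modules associated to $\Gr(k,n)$ are indexed by the matrices $c\in\NN^V$.
The class of $L(c)$ is a polynomial in Pl\"ucker coordinates.
Evaluating it on the web parametrization of the positive Grassmannian gives a Laurent polynomial $\chi_c$ in variables $x_{i,j}$ with $(i,j)\in V$.
We recall these notions in Section~\ref{sec:points}.

Each $\chi_c$ is homogeneous in every row of variables.
The Newton polytope $P\subset\RR^V$ of a product of such polynomials thus has dimension at most $(k-1)(m-1)$, and we call $P$ \Dfn{full} if equality holds.
Every facet $F$ of a full polytope has a unique inner normal vector $c_F\in\NN^V$ with a zero in every row and with coprime entries.
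We call $c_F$ the \Dfn{label} of~$F$.
Early and Li consider the polytopes
\[
\mathbf N^{(1)}=\Newton\Big(\prod_I p_I\Big),\qquad
\mathbf N^{(d+1)}=\Newton\Big(\prod_{F\text{ facet of }\mathbf N^{(d)}}\chi_{c_F}\Big),
\]
where $p_I$ runs over all Pl\"ucker coordinates.
(Their recursion has an initial step $d=0$, which only produces Pl\"ucker coordinates.)
The normal fan of $\mathbf N^{(1)}$ is, modulo its lineality space, the Speyer--Williams fan of $\Trop^+\Gr(k,n)$.

\begin{conjecture}[\cite{EL23}]
\label{conj:EL}
The facets of the polytopes $\mathbf N^{(d)}$ classify the prime modules in~$\Cat$:
\begin{enumerate}[(a)]
\item For every $d$ and every facet $F$ of $\mathbf N^{(d)}$, the module $L(c_F)$ is prime.
\item Every prime module in $\Cat$ whose class is not a frozen variable is of this form.
\end{enumerate}
\end{conjecture}

The evidence in~\cite{EL23} comes from computations in small Grassmannians and from tableaux with at most two columns.
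Our first result holds for all $k$ and~$n$.

\begin{theorem}
\label{thm:cluster}
Let $P$ be the Newton polytope of a product of cluster variables.
If $L(c)\cong L(a)\otimes L(b)$, then $a$ and $b$ lie in the smallest cone of the inner normal fan of $P$ that contains~$c$.
In particular, if $P$ is full, then $L(c_F)$ is prime for every facet $F$ of~$P$.
\end{theorem}

The class of $L(c_F)$ is not assumed to be a cluster variable.
As Pl\"ucker coordinates are cluster variables or frozen variables~\cite{Sco06}, we obtain the case $d=1$ of Conjecture~\ref{conj:EL}(a).

\begin{corollary}
\label{cor:rays}
Every ray of $\Trop^+\Gr(k,n)$ gives a prime $U_q(\widehat{\mathfrak{sl}}_k)$-module.
\end{corollary}

\begin{remark}
The representation-theoretic input is the tropical behaviour of degrees of simple modules, due to F.~Qin~\cite{Qin17} and to M.~Kashiwara and M.~Kim~\cite{KK19}.
The viewpoint that basis elements are tropical points is that of~\cite{FG09}.
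Rays of positive tropical Grassmannians were compared with $g$-vectors in~\cite{DFGK20}.
Additivity statements close to Lemma~\ref{lem:additive} below are known for Mirkovi\'c--Vilonen polytopes~\cite{BKK21} and for the tropical invariant of~\cite{Cao23}, and the sign condition in its proof is the one defining the mutation fan in~\cite{Rea14}.
\end{remark}

For $d\ge2$, the product defining $\mathbf N^{(d)}$ may contain factors that are not cluster monomials.
Our second result covers these when $(k-2)(m-2)\le4$.
This is the case for the Grassmannians of finite cluster type, and for $\Gr(3,9)$, $\Gr(6,9)$ and $\Gr(4,8)$.

\begin{theorem}
\label{thm:tame}
If $(k-2)(m-2)\le4$, then Theorem~\ref{thm:cluster} holds for the Newton polytope of every finite product of polynomials $\chi_e$ with $e\in\NN^V$.
In particular, Conjecture~\ref{conj:EL}(a) then holds for all~$d$.
\end{theorem}

Theorem~\ref{thm:cluster} also detects prime modules that do not come from facets.
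Write $\varepsilon_{i,j}$ for the standard basis of $\RR^V$.

\begin{theorem}
\label{thm:counter}
Let $4\le k\le n-4$ and $\delta=\varepsilon_{2,1}+\varepsilon_{3,2}+\varepsilon_{1,3}+\varepsilon_{2,4}$.
Then $L(2\delta)$ is prime, but $2\delta$ is not the label of a facet of any $\mathbf N^{(d)}$.
Thus Conjecture~\ref{conj:EL}(b) is false.
\end{theorem}

Both parts of the conjecture are therefore decided for $\Gr(4,8)$.

\begin{remark}
Two questions are not settled here.
We do not prove Conjecture~\ref{conj:EL}(a) for $d\ge2$ when $(k-2)(m-2)>4$.
Moreover, our counterexample is not a primitive vector.
It leaves open the weaker form of~(b) in which positive integer multiples of labels are allowed.
\end{remark}

\section{Simple modules as tropical points}
\label{sec:points}

We follow~\cite{FZ07} for cluster algebras and~\cite{CDFL20,EL23} for the Grassmannian, up to the diagram automorphism of $\mathfrak{sl}_k$ and a shift of the spectral parameter.

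\subsection{The web parametrization}

For $i\in[k]$ and $j\in[m]$, a \Dfn{path} from the source $i$ to the sink $j$ is a sequence
\[
1\le \pi_i\le \pi_{i+1}\le\dots\le \pi_k=j .
\]
Its weight is $x_{i,\pi_i}\cdots x_{k-1,\pi_{k-1}}$.
The \Dfn{web matrix} $W$ is the $k\times n$ matrix whose first $k$ columns form the identity matrix, and whose entry in position $(i,k+j)$ is $(-1)^{k-i}$ times the sum of the weights of all paths from $i$ to~$j$.

A $k$-subset $I\subseteq[n]$ has the sources $[k]\setminus I$ and the sinks $\{j\in[m]\mid k+j\in I\}$.
Match the sources in decreasing order with the sinks in increasing order.
A \Dfn{flow} for $I$ consists of one path for each matched pair, such that
\begin{equation}
\label{eq:disjoint}
\pi_{r+1}<\pi'_r
\end{equation}
whenever the source of $\pi$ is larger than the source of $\pi'$ and both sides are defined.
These are the families of vertex-disjoint paths in a rectangular grid.
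By the Lindstr\"om--Gessel--Viennot lemma, the minor $p_I(W)$ is the sum of the weights of all flows for~$I$, see~\cite{SW05}.

The polytope $\mathbf N^{(1)}$ is full.
Indeed, every vector $\varepsilon_{r,j}-\varepsilon_{r,j+1}$ is the difference of the exponent vectors of two paths from the source $1$ to the sink~$m$.

For $0\le i\le k$ and $0\le t\le m$, let $p_{(i,t)}$ be the Pl\"ucker coordinate with index set $[1,i]\cup[i+t+1,k+t]$.
For $(i,t)$ in $V^\circ=[k-1]\times[m-1]$, set
\begin{equation}
\label{eq:yhat}
\yh_{i,t}=\frac{p_{(i+1,t)}\;p_{(i,t-1)}\;p_{(i-1,t+1)}}{p_{(i-1,t)}\;p_{(i,t+1)}\;p_{(i+1,t-1)}}\,.
\end{equation}
Every column index occurs equally often in the numerator and in the denominator.
This ratio is thus invariant under rescaling columns.

\begin{lemma}
\label{lem:initial}
We have
\[
p_{(i,t)}(W)=\prod_{\substack{(r,j)\in V\\ j\le t,\ r+j>i+t}}x_{r,j}
\qquad\text{and}\qquad
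\yh_{i,t}(W)=\frac{x_{i,t+1}}{x_{i,t}}\,.
\]
\end{lemma}

\begin{proof}
The sources for $p_{(i,t)}$ are $i+1,\dots,\min(k,i+t)$, and the source $r$ is matched with the sink $i+t+1-r$.
The path from the largest source is a constant sequence, since it has source $k$ or sink~$1$.
By~\eqref{eq:disjoint} and descending induction on the source, all other paths are constant as well.
So there is a unique flow, and its weight is the stated monomial.

Let $\theta_\ell$ be $1$ if $r+j>i+t+\ell$ and $0$ otherwise.
The exponent of $x_{r,j}$ in $\yh_{i,t}(W)$ vanishes for $j<t$ and for $j>t+1$.
It equals $\theta_0-\theta_{-1}$ for $j=t$, and $\theta_0-\theta_1$ for $j=t+1$.
These two numbers vanish unless $r=i$, in which case they are $-1$ and $1$, respectively.
\end{proof}

\begin{example}[$\Gr(2,5)$-example]
\label{ex:25}
We drop the row index and obtain
\[
W=\begin{pmatrix}1&0&-x_1&-x_1-x_2&-x_1-x_2-x_3\\0&1&1&1&1\end{pmatrix}.
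\]
The minors that are not monomials are $p_{24}=x_1+x_2$, $p_{35}=x_2+x_3$ and $p_{25}=x_1+x_2+x_3$.
The polytope $\mathbf N^{(1)}$ is a pentagon with facet labels $100$, $010$, $001$, $110$ and $011$.
\end{example}

\subsection{Degrees of simple modules}

Let $q\in\CC^*$ not be a root of unity.
For $c\in\NN^V$, let $L(c)$ be the simple $U_q(\widehat{\mathfrak{sl}}_k)$-module with highest monomial $\prod Y_{i,-i-2j}^{\,c_{i,j}}$.
Its tableau is the union of the columns $[j,j+k]\setminus\{i+j\}$, taken with multiplicities~$c_{i,j}$.
The category $\Cat$ consists of the finite-dimensional modules whose composition factors are all of this form.
Highest monomials multiply under tensor products.
Every factorization of $L(c)$ thus has the form $L(a)\otimes L(b)$ with $a,b\in\NN^V$ and $a+b=c$.

By~\cite{HL10,HL16}, see also~\cite{CDFL20}, the complexified Grothendieck ring of $\Cat$ is the cluster algebra
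\[
\Alg=\CC[\Gr(k,n)]\big/\big\langle\, p_{(0,t)}-1 \mid 0\le t\le m\,\big\rangle .
\]
Its initial seed $s_0$ has the variables $z_{i,t}=p_{(i,t)}=[L(\varepsilon_{i,1}+\dots+\varepsilon_{i,t})]$ for $(i,t)\in V$.
Those indexed by $V^\circ$ are mutable, and the others are frozen.
We regard a seed $s$ as given by a sequence of mutations from~$s_0$.
It has variables $z^s=(z^s_v)_{v\in V}$, an extended exchange matrix $(b^s_{vw})_{v\in V,\,w\in V^\circ}$ with skew-symmetric principal part, and Laurent monomials
\[
\yh^s_w=\prod_{v\in V}(z^s_v)^{b^s_{vw}}\qquad\text{for } w\in V^\circ .
\]
For $s=s_0$, these are the elements~\eqref{eq:yhat}.
They are multiplicatively independent by Lemma~\ref{lem:initial}, so all extended exchange matrices have full rank.
If $s'$ is the mutation of $s$ at~$w$, then
\begin{equation}
\label{eq:exchange}
z^s_w\,z^{s'}_w=(1+\yh^s_w)\prod_{v\in V}(z_v^s)^{[-b^s_{vw}]_+},
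\end{equation}
where $[\lambda]_+=\max(\lambda,0)$.
By~\cite[Proposition~3.9]{FZ07}, we also have
\begin{equation}
\label{eq:ymut}
\yh^{s'}_w=(\yh^s_w)^{-1},\qquad
\yh^{s'}_v=\yh^s_v\,(\yh^s_w)^{[b^s_{wv}]_+}(1+\yh^s_w)^{-b^s_{wv}}\quad\text{for } v\in V^\circ\setminus\{w\}.
\end{equation}

Define piecewise linear, positively homogeneous homeomorphisms $g^s\colon\RR^V\to\RR^V$ as follows.
Set $g^{s_0}_{i,t}(c)=c_{i,t}-c_{i,t+1}$, where $c_{i,m+1}=0$, and
\begin{equation}
\label{eq:gmut}
g^{s'}_w=-g^s_w,\qquad
g^{s'}_v=g^s_v+[b^s_{vw}]_+\,g^s_w-b^s_{vw}\min(g^s_w,0)\quad\text{for } v\in V\setminus\{w\}.
\end{equation}
The classes of simple modules form a common triangular basis of~$\Alg$.
We need the following part of this result.

\begin{proposition}[\cite{Qin17}, see also \cite{HL16,KKKO18,KK19}]
\label{prop:pointed}
For every $c\in\NN^V$ and every seed $s$, there is a polynomial $F$ with constant term $1$ such that
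\[
[L(c)]=(z^s)^{g^s(c)}\,F(\yh^s).
\]
Moreover, every cluster monomial is the class of a simple module.
\end{proposition}

Since the extended exchange matrix has full rank, an element has at most one expression $(z^s)^gF(\yh^s)$ with $F$ a polynomial of constant term~$1$.

\subsection{Tensor factors and normal cones}

By Lemma~\ref{lem:initial}, we may successively rescale the last $m$ columns of $W$ by Laurent monomials so that all $p_{(0,t)}$ become~$1$.
Evaluation on the rescaled matrix is a ring homomorphism
\[
\Alg\longrightarrow\CC[x_{i,j}^{\pm1}],\qquad [L(c)]\longmapsto\chi_c .
\]
The rescaling multiplies the polynomials used in~\cite{EL23} by monomials, so it does not affect normal fans.
Proposition~\ref{prop:pointed} for $s=s_0$ and Lemma~\ref{lem:initial} show that $\chi_c$ is nonzero and homogeneous in every row.

For $c\in\RR^V$ and a nonzero Laurent polynomial $f$, set
\[
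\val_c(f)=\min\{\langle c,u\rangle\mid u\in\Newton(f)\}.
\]
This is a concave function of~$c$.
It turns products into sums and thus extends to nonzero rational functions.
For subtraction-free $f$ and $f'$, it satisfies $\val_c(f+f')=\min(\val_cf,\val_cf')$.

We apply $\val_c$ to elements of $\Alg$ through the above homomorphism.
The initial variables are sent to monomials.
By~\eqref{eq:exchange}, all $z^s_v$ and $\yh^s_w$ are then sent to subtraction-free rational functions.

\begin{lemma}
\label{lem:tropical}
For every seed $s$, every $w\in V^\circ$ and every $c\in\RR^V$, we have
\[
\val_c(\yh^s_w)=-g^s_w(c)\qquad\text{and}\qquad \val_c(1+\yh^s_w)=-[g^s_w(c)]_+\,.
\]
\end{lemma}

\begin{proof}
The second formula follows from the first, and the first holds for $s_0$ by Lemma~\ref{lem:initial}.
Assume it for $s$ and let $s'$ be the mutation of $s$ at~$w$.
The claim for $\yh^{s'}_w$ is clear.
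For $v\ne w$, write $\beta=b^s_{vw}=-b^s_{wv}$ and $g=g^s(c)$.
Then~\eqref{eq:ymut} gives
\[
-\val_c(\yh^{s'}_v)=g_v+[-\beta]_+\,g_w+\beta\,[g_w]_+
=g_v+[\beta]_+\,g_w-\beta\min(g_w,0),
\]
which is $g^{s'}_v(c)$ by~\eqref{eq:gmut}.
\end{proof}

\begin{lemma}
\label{lem:additive}
If $L(a)\otimes L(b)$ is simple, then every cluster variable $z$ satisfies
\begin{equation}
\label{eq:additive}
\val_{a+b}(z)=\val_a(z)+\val_b(z).
\end{equation}
\end{lemma}

\begin{proof}
We have $[L(a)]\,[L(b)]=[L(a+b)]$.
The uniqueness of the expression in Proposition~\ref{prop:pointed} yields
\[
g^s(a+b)=g^s(a)+g^s(b)\qquad\text{for every seed } s.
\]
Fix $s$ and $w\in V^\circ$, and let $s'$ be the mutation of $s$ at~$w$.
As the extended exchange matrix has full rank, there is $v\in V\setminus\{w\}$ with $b^s_{vw}\ne0$.
In formula~\eqref{eq:gmut} for this~$v$, the three functions $g^{s'}_v$, $g^s_v$ and $g^s_w$ are additive on the pair $(a,b)$.
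Hence so is $\min(g^s_w,0)$, and therefore so is $[g^s_w]_+$.
By Lemma~\ref{lem:tropical}, this means that $1+\yh^s_w$ satisfies~\eqref{eq:additive}.

The initial variables satisfy~\eqref{eq:additive} because they are sent to monomials.
The exchange relation~\eqref{eq:exchange} now gives the statement by induction on the number of mutations.
\end{proof}

\begin{example}[$\Gr(2,5)$-example]
In Example~\ref{ex:25}, we have $\val_c(p_{24})=\min(c_1,c_2)$.
This is not additive on the pair $(100,010)$, so $L(100)\otimes L(010)$ is not simple and $L(110)$ is prime.
In contrast, all minors are additive on $(100,001)$, and indeed $[L(101)]=p_{13}\,p_{35}$.
\end{example}

It remains to translate additivity into a statement about normal cones.
We write $\one_i=\sum_j\varepsilon_{i,j}$ for the indicator vector of the $i$-th row.

\begin{lemma}
\label{lem:cone}
Let $f$ be a finite product of polynomials $\chi_e$, and suppose that $\val_{a+b}(f)=\val_a(f)+\val_b(f)$ whenever $L(a)\otimes L(b)$ is simple.
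Then both conclusions of Theorem~\ref{thm:cluster} hold for $P=\Newton(f)$.
\end{lemma}

\begin{proof}
Let $L(c)\cong L(a)\otimes L(b)$, and let $G$ be the face of $P$ on which $c=a+b$ is minimal.
For $u\in G$, we have
\[
\langle a,u\rangle+\langle b,u\rangle=\val_c(f)=\val_a(f)+\val_b(f).
\]
Thus $a$ and $b$ both attain their minimum over $P$ at every point of~$G$.
They therefore lie in the inner normal cone of $G$, which is the smallest cone containing~$c$.

Now let $P$ be full and let $c=c_F$.
The normal cone of $F$ is $\RR_{\ge0}\,c+\sum_i\RR\one_i$, so $a=\lambda c+\sum_i\mu_i\one_i$.
Every row of $c$ contains a zero, and $0\le a\le c$ entrywise.
This forces $\mu_i=0$ for all $i$ and $0\le\lambda\le1$.
Since $c$ has coprime entries, $\lambda$ is an integer.
Hence $a=0$ or $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Cluster variables are classes of simple modules by Proposition~\ref{prop:pointed}.
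Summing~\eqref{eq:additive} over the factors of the product gives the hypothesis of Lemma~\ref{lem:cone}.
\end{proof}

\section{Newton polytopes of arbitrary simple modules}
\label{sec:tame}

In this section, we assume $(k-2)(m-2)\le4$.
We prove Theorem~\ref{thm:tame} by showing that $\Newton(\chi_e)$ is a limit of dilated and translated Newton polytopes of cluster monomials.

The mutable part of the initial quiver is of finite type, of type $E_7^{(1,1)}$, or of type $E_8^{(1,1)}$, see~\cite{Sco06,FST08}.
Its $g$-vector fan is complete in finite type.
In the two other types, it is dense by a theorem of P.-G.~Plamondon and T.~Yurikusa~\cite{PY23}.
We use this in the following form.

\begin{proposition}[\cite{PY23}]
\label{prop:dense}
The two open sets
\[
D^\pm=\big\{c\in\RR^V \;\big|\; \text{there is a seed $s$ with } \pm g^s_w(c)>0 \text{ for all } w\in V^\circ\big\}
\]
are dense in $\RR^V$.
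\end{proposition}

\begin{proof}
The mutable coordinates in~\eqref{eq:gmut} follow the rule for changing the initial seed of a $g$-vector.
Thus $D^+$ is the preimage of the union of the open maximal cones of the $g$-vector fan under the linear surjection $c\mapsto(g^{s_0}_w(c))_{w\in V^\circ}$.
The rule~\eqref{eq:gmut} is unchanged when both $g$ and the exchange matrix are negated.
So $-D^-$ is the analogous set for the opposite quiver, which has the same type.
\end{proof}

\begin{lemma}
\label{lem:leading}
Let $c\in\RR^V$ and let $s$ be a seed with $g^s_w(c)<0$ for all $w\in V^\circ$.
Then every $e\in\NN^V$ satisfies
\[
\val_c(\chi_e)=\sum_{v\in V}g^s_v(e)\,\val_c(z^s_v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tropical}, all $\val_c(\yh^s_w)$ are positive.
A polynomial in the $\yh^s_w$ with constant term $1$ thus has valuation zero, and we apply Proposition~\ref{prop:pointed}.
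\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix $e\in\NN^V$ and let $L(a)\otimes L(b)$ be simple.
By Lemma~\ref{lem:cone}, it suffices to show that the function $h(c)=\val_c(\chi_e)$ is additive on $(a,b)$.

Use Proposition~\ref{prop:dense} to choose a sequence $e_\nu\in D^+\cap\QQ^V$ converging to $e$, with seeds $s_\nu$ as in the definition of~$D^+$.
Set
\[
h_\nu(c)=\sum_{v\in V}g^{s_\nu}_v(e_\nu)\,\val_c(z^{s_\nu}_v).
\]
The mutable variables have positive coefficients in this sum, and the frozen variables contribute linear functions of~$c$.
So $h_\nu$ is concave.
It is additive on $(a,b)$ by Lemma~\ref{lem:additive}.
It remains to prove that $h_\nu$ converges pointwise to~$h$.

Let $c$ and $s$ be as in Lemma~\ref{lem:leading}.
We claim that
\begin{equation}
\label{eq:hnu}
h_\nu(c)=\sum_{v\in V}g^{s}_v(e_\nu)\,\val_c(z^{s}_v).
\end{equation}
Adding $\one_i$ to a vector increases the frozen coordinate $(i,m)$ of its degree in every seed by~$1$, and changes no other coordinate.
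We may therefore choose integers $N>0$ and $\lambda$ such that $e'=Ne_\nu+\lambda\sum_i\one_i$ satisfies $g^{s_\nu}(e')\in\NN^V$.
By Proposition~\ref{prop:pointed}, the cluster monomial $(z^{s_\nu})^{g^{s_\nu}(e')}$ is the class of a simple module.
Since $g^{s_\nu}$ is injective, we have $e'\in\NN^V$ and this module is $L(e')$.
Lemma~\ref{lem:leading} now gives
\[
\sum_{v\in V}g^{s_\nu}_v(e')\,\val_c(z^{s_\nu}_v)=\val_c(\chi_{e'})=\sum_{v\in V}g^{s}_v(e')\,\val_c(z^{s}_v).
\]
Subtracting $\lambda\sum_i\val_c(z_{i,m})$ and dividing by $N$ yields~\eqref{eq:hnu}.

As $g^s$ is continuous, \eqref{eq:hnu} and Lemma~\ref{lem:leading} show that $h_\nu(c)\to h(c)$ for all $c$ in the dense set~$D^-$.
A sequence of finite concave functions on $\RR^V$ with finite limits on a dense set converges everywhere to a finite concave function~\cite[Theorem~10.8]{Roc70}.
This limit is continuous and agrees with $h$ on~$D^-$.
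It is thus equal to~$h$.
\end{proof}

\section{A prime module without a facet}
\label{sec:counter}

We now assume $k,m\ge4$ and prove Theorem~\ref{thm:counter}.
This section is independent of Section~\ref{sec:tame}.
We start from B.~Leclerc's example of a simple module whose tensor square is not simple.

\begin{proposition}[\cite{Lec03}]
\label{prop:Leclerc}
The module $L(\delta)\otimes L(\delta)$ is not simple.
\end{proposition}

\begin{proof}
Under quantum affine Schur--Weyl duality~\cite{CP96}, the vector $\varepsilon_{i,j}$ corresponds to the segment $[j,j+i-1]$.
So $\delta$ corresponds to the multisegment $\mathfrak m=[1,2]+[2,4]+[3,3]+[4,5]$.
By~\cite{Lec03}, see also~\cite{LM18}, the induction square of the corresponding simple module of the affine Hecke algebra has two composition factors, with multisegments
\[
2\mathfrak m\qquad\text{and}\qquad[1,2]+[2,3]+[3,4]+[4,5]+[1,4]+[2,5].
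\]
The Schur--Weyl functor is exact and monoidal.
It kills neither factor, since all segments have length at most $4\le k$.
For $k=4$, the statement can also be found in~\cite{HL10,CDFL20}.
\end{proof}

Three Pl\"ucker coordinates suffice to control the tensor factors of all $L(r\delta)$.

\begin{lemma}
\label{lem:multiples}
If $L(r\delta)\cong L(a)\otimes L(b)$ for an integer $r\ge1$, then $a$ and $b$ are integer multiples of~$\delta$.
\end{lemma}

\begin{proof}
As $0\le a\le r\delta$, the upper left corner of $a$ has the form
\[
\begin{pmatrix}0&0&\alpha_3&0\\ \alpha_1&0&0&\alpha_4\\ 0&\alpha_2&0&0\end{pmatrix}
\qquad\text{with } 0\le\alpha_1,\dots,\alpha_4\le r,
\]
and all other entries vanish.
We compute three valuations by minimizing over flows.
\begin{enumerate}[(i)]
\item Let $I$ have the source $2$ and the sink~$2$.
A path with $\pi_2=1$ meets $\alpha_1$ and can avoid $\alpha_2$, while the path with $\pi_2=2$ meets only $\alpha_2$.
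Hence $\val_a(p_I)=\min(\alpha_1,\alpha_2)$.

\item Let $I$ have the sources $1,2,4$ and the sinks $1,2,3$.
The path from $4$ is constantly~$1$.
By~\eqref{eq:disjoint}, the path $\pi$ from $2$ has $\pi_3=2$, and the path $\pi'$ from $1$ has $\pi'_2=3$.
The remaining choices are $(\pi_2,\pi'_1)\in\{(1,2),(1,3),(2,3)\}$.
Hence $\val_a(p_I)=\alpha_2+\min(\alpha_1,\alpha_3)$.

\item Let $I$ have the sources $1,2,3$ and the sinks $1,2,4$.
The paths from $3$ and $2$ are constantly $1$ and $2$, respectively, and the path $\pi$ from $1$ takes values in $\{3,4\}$.
If $\pi_1=3$, it meets $\alpha_3$ and can avoid $\alpha_4$.
If $\pi_1=4$, it meets only $\alpha_4$.
Hence $\val_a(p_I)=\alpha_2+\min(\alpha_3,\alpha_4)$.
\end{enumerate}
Here we have evaluated on $W$ itself, which changes valuations only by linear functions of~$a$.
The same formulas hold for $b=r\delta-a$ and for $r\delta$.
Lemma~\ref{lem:additive} therefore gives
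\[
\min(\alpha_i,\alpha_j)+\min(r-\alpha_i,r-\alpha_j)=r
\qquad\text{for } (i,j)\in\{(1,2),(1,3),(3,4)\}.
\]
The left-hand side equals $r-|\alpha_i-\alpha_j|$.
We conclude that $\alpha_1=\alpha_2=\alpha_3=\alpha_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:multiples}, the only possible factorization of $L(2\delta)$ into two nontrivial modules is $L(\delta)\otimes L(\delta)$.
This is excluded by Proposition~\ref{prop:Leclerc}, so $L(2\delta)$ is prime.
Its class is not one of the frozen variables $[L(\one_i)]$.
Finally, labels of facets have coprime entries, whereas all entries of $2\delta$ are even.
\end{proof}

\begin{example}[$\Gr(4,8)$-example]
The three minors in the proof of Lemma~\ref{lem:multiples} are
\begin{align*}
p_{1346}&=x_{2,1}x_{3,1}+x_{2,1}x_{3,2}+x_{2,2}x_{3,2},\\
p_{3567}&=x_{3,2}x_{2,3}x_{3,3}\,(x_{2,1}x_{1,2}+x_{2,1}x_{1,3}+x_{2,2}x_{1,3}),\\
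p_{4568}&=x_{3,1}x_{2,2}x_{3,2}\,(x_{1,3}x_{2,3}x_{3,3}+x_{1,3}x_{2,3}x_{3,4}+x_{1,3}x_{2,4}x_{3,4}+x_{1,4}x_{2,4}x_{3,4}).
\end{align*}
Up to factors with consecutive entries, the tableau of $L(\delta)$ has the two columns $1246$ and $3578$.
The tableau of the prime module $L(2\delta)$ contains each of these columns twice.
\end{example}

\end{document}
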